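\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\uv}{\mathbf v}
\newcommand{\oB}{\overline B}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
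\title[Brill--Gordan loci with many factors]{Brill--Gordan loci with many factors \\
and the stabilization of the \\ generalized Foulkes--Howe map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety of hypersurfaces in $\PP^n$ which are unions of $m$
hyperplanes, each counted $e$ times. It is $r$-normal exactly when the natural map
\[ S_r(S_{me}(\C^{n+1})) \lra S_m(S_{re}(\C^{n+1})) \]
is surjective. We prove this for $r \ge m(m-1)$ and all $n,e$, and also for
$r \ge 2m(n+2)$ once $e$ exceeds an explicit bound. For fixed $n$, the second range
has the best possible order of growth in $m$. We deduce that the ideal of $X$ is
generated in degrees at most $m^2-m+1$, and we find its exact Castelnuovo regularity
for $n \ge m$. In the case $m=2$ studied by Abdesselam and Chipalkatti, the ideal is
therefore always generated by cubics. The linear bound is obtained by comparing two
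estimates for the rank of a catalecticant matrix.
\end{abstract}

\maketitle

\noindent{\small AMS subject classification (2020): 05E10, 13D02, 14F17, 14N05, 20G05.}

\section{Introduction}

The results below can be read either as statements about plethysm, or as statements
about the equations of a projective variety. We give the two versions in turn.

\subsection{The generalized Foulkes--Howe map}
Fix integers $m \ge 2$ and $n,e \ge 1$, and let $V=\C^{n+1}$. Writing $S_a$ for the
$a$-th symmetric power, we have $GL(V)$-equivariant maps
\[ \alpha_r: S_r(S_{me}V) \lra S_m(S_{re}V), \qquad
v_1^{me} \cdots v_r^{me} \longmapsto \bigl((v_1 \cdots v_r)^e\bigr)^{\otimes m}. \]
The case $e=1$ is the Foulkes--Howe map. Brion~\cite{Brion} showed that $\alpha_r$ is
surjective for $r$ large in terms of $m,n,e$. Abdesselam and Chipalkatti~\cite{AC}
asked whether $r \ge m$ is enough, and proved that it is when $m=2$. Our first theorem
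treats every $m$.

\begin{Theorem} \label{surj}
The map $\alpha_r$ is surjective in each of the following cases:
\begin{enumerate}
\item[(a)] $r \ge m(m-1)$; or else $e=1$ and $r \ge (m-1)^2$.
\item[(b)] $r \ge 2m(n+2)$ and $e > (m^2n)!$.
\end{enumerate}
\end{Theorem}

For $m=2$, part (a) gives back \cite[Theorem 1.1]{AC}. Part (b) is the harder
statement. As far as we know, it is the first bound which is linear in $m$ for forms
in three or more variables.

\begin{Remark}
Two cases have been treated recently. For $n=1$, Raicu, Sam, Weyman and
Yang~\cite[Theorem 1.4]{RSWY} prove surjectivity in the whole range $r \ge m$. For
$e=1$, a preprint of OpenAI~\cite{OAI} proves it for $r \ge m(m-1)$. We obtain part (a)
by feeding the first result into the induction used for the second. Part (b) needs a
different method.
\end{Remark}

\begin{Remark} \label{necessary}
If $e \ge 2$ and $1 \le r<m$, then $\alpha_r$ is not surjective, so (b) is sharp up to
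the factor $2(n+2)$. By functoriality it is enough to see this for $n=1$. Consider the
weight space which lies $r+1$ steps below the highest one. In the target, its dimension
is the number of partitions of $r+1$. In the source it is smaller, since the partition
$(1^{r+1})$ is not available.

The range $r \ge m$ itself is too optimistic for $e=1$, where surjectivity can fail at
$r=m=5$ and at $r=m=6$ (see~\cite{CIM,MN}). We do not decide whether it is correct for
$e \ge 2$.
\end{Remark}

\subsection{Brill--Gordan loci}
Put $d=me$, and let $\PP^N$ be the space of forms of degree $d$ in $n+1$ variables, up
to scalars. In the terminology of \cite{AC}, the subvariety
\[ X = \{ [F] \in \PP^N : F=(L_1 L_2 \cdots L_m)^e \ \text{with each $L_i$ linear} \} \]
is the Brill--Gordan locus of the partition $(e^m)$. The degree $r$ part of its ideal
$I_X$ is the kernel of $\alpha_r$. For $m=2$, the Main Theorem of \cite{AC} says that
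$I_X$ is $m_0$-regular, where $m_0=\lceil 2n+1-n/e \rceil$. Hence it is generated in
degrees at most $m_0$. We remove the dependence of this degree bound on $n$, compute
the regularity, and allow any number of factors.

\begin{Theorem}[Main Theorem] \label{main}
Let $m \ge 2$ and $n,e \ge 1$.
\begin{enumerate}
\item[(i)] The ideal $I_X$ is generated in degrees at most $m^2-m+1$. If $m=2$, it is
generated by cubics.
\item[(ii)] Assume $n \ge m$, and let $n'$ be the even member of $\{n,n+1\}$. Then
\[ \reg I_X = mn+1-\lfloor n'/e \rfloor . \]
\item[(iii)] For every $n$, if $e>(m^2n)!$, then
\[ mn+1 \le \reg I_X \le 2m(n+2)+1 . \]
\end{enumerate}
\end{Theorem}

\subsection{Examples}
Let $m=2$ and $n \ge 2$. Then $\reg I_X=m_0-1$ if $n$ is odd and $e$ divides $n+1$, and
$\reg I_X=m_0$ otherwise. For a pair of double lines in the plane, the ideal has
regularity $4$ but is generated by cubics. The latter fact was found by machine in
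\cite[\S 4]{AC}.

Next take $m$ lines in the plane, each with a large multiplicity $e$. Then $X$ is
$r$-normal for $r \ge 8m$, and $2m+1 \le \reg I_X \le 8m+1$.

\begin{Remark}
For binary forms and $e \ge 2$, the ideal is generated in degree $m+1$ and has a linear
resolution \cite[Theorem 1.1]{RSWY}. For $e=1$, the locus $X$ is the Chow variety of
zero-cycles. The regularity of the normalization of its coordinate ring is bounded
in~\cite{RSW}; to pass to $I_X$ one must also control the cokernel of $\alpha_r$. Two
factors with unequal multiplicities are the subject of~\cite{AC2}.
\end{Remark}

\subsection{The proof of Theorem \ref{surj}}
Here is an outline. We have to show that a symmetric $m$-linear form $T$ on $S_{re}V$
is zero if $T(Q,\dots,Q)=0$ for all $Q=(v_1\cdots v_r)^e$. The basic tool is
Lemma~\ref{cancel}, which cancels a factor $v^c$ from the arguments of $T$, provided
that their degree is at least about $mc$. The proof of part (a) lets $m$ of the $v_i$
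coincide. This creates a factor $v^{me}$, whose cancellation forces $r$ to be of order
$m^2$.

For part (b) we keep the $v_i$ apart, and attach to $T$ a catalecticant matrix which
depends on $2m$ of them. The cancellation lemma shows that the ratio of its rank to its
size is at least $4^{-mn}$. On the other hand, we show that this ratio is $O(1/e)$.
Coincident vectors occur in this second estimate only as the special point in a
semicontinuity argument, so no factor $v^{me}$ has to be cancelled.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We work over $\C$, and write $W=V^*$ and $D=mn$. The space $\PP^N=\PP S_dW$ has
coordinate ring $R=\Sym(S_dV)$, where $v^d \in S_dV$ is the linear form
$F \mapsto F(v)$. On the $D$-dimensional variety $P=(\PP W)^m$, let
$\cL=\cO(1,\dots,1)$, and put
\[ C_a=H^0(P,\cL^a)=(S_aV)^{\otimes m}, \qquad B_a=C_a^{\Sg_m}=S_m(S_aV). \]
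These are the graded pieces of rings $B \subseteq C$. A product of subspaces of $C$
always means the span of the products of their elements. For $a \ge 0$, the bundle
$\cL^a$ has no higher cohomology.

For $v \in V$, write $\hat v=v^{\otimes m} \in B_1$. The finite morphism
\[ f: P \lra \PP^N, \qquad (L_1,\dots,L_m) \longmapsto (L_1\cdots L_m)^e \]
has image $X$, and pulls $v^d$ back to $\hat v^e$. Thus $\alpha_r$ is the pullback by
$f$, and its image is $U^r \subseteq B_{re}$, where
\[ U=\operatorname{span}\{\hat v^e : v \in V\} \simeq S_dV . \]
We identify a linear form on $B_a$ with the corresponding symmetric $m$-linear form on
$S_aV$.

The ideal $I_X$ is called $\mu$-regular if $H^q(\cI_X(\mu-q))=0$ for all $q \ge 1$. It
is then $(\mu+1)$-regular, and generated in degrees at most $\mu$
(see~\cite[Lecture 14]{Mum}). The least such $\mu$ is $\reg I_X$.

Two results will be quoted. The first one is used only for Theorem~\ref{surj}(a).

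\begin{Theorem}[{\cite[Theorem 1.4]{RSWY}}] \label{binary}
If $\dim V=2$, then $\alpha_r$ is surjective for $r \ge m$.
\end{Theorem}

In \cite{RSWY} the target is written as $H^0(\PP^m,\cO(re))$. This equals $B_{re}$,
because $\PP^m=(\PP^1)^m/\Sg_m$. For the same reason, if $\dim V=2$ and $e=1$, then
$\alpha_r$ is bijective for all $r$.

\begin{Theorem}[{\cite{Porras}; see also \cite[\S 7.2]{Weyman}}] \label{subspace}
Let $n \ge m$, and let $Y \subseteq \PP^N$ be the union of the spaces $\PP S_dW'$, over
all $m$-dimensional subspaces $W' \subseteq W$. Then $I_Y$ is generated in degree $m+1$.
\end{Theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of the Main Theorem}

In this section we take Theorem~\ref{surj} for granted. Its proof, in
Sections~\ref{quadratic}--\ref{lemmata}, uses nothing from the present section.

\subsection{Cohomology}
By Theorem~\ref{surj}(a), the rings $R/I_X=\bigoplus U^r$ and $\bigoplus B_{re}$ agree
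in high degrees. Hence $\cO_X=(f_*\cO_P)^{\Sg_m}$, and
\[ H^q(\cO_X(c))=H^q(P,\cL^{ce})^{\Sg_m} \qquad (c \in \Z). \]
By the K\"unneth formula, this is zero unless $q=0$ or $q=D$. Interchanging two factors
of cohomological degree $n$ introduces the sign $(-1)^n$. Thus, with
$A_c=H^n(\PP^n,\cO(-ce))$, we get
\begin{equation} \label{top}
H^D(\cO_X(-c)) \simeq
\begin{cases} S_m A_c & \text{if $n$ is even,} \\
\bigwedge^m A_c & \text{if $n$ is odd.} \end{cases}
\end{equation}
Here $A_c=0$ for $c \le 0$, and $\dim A_c=\binom{ce-1}{n}$ for $c \ge 1$.

\begin{Proposition} \label{criterion}
Let $\mu \ge 1$. Then $I_X$ is $\mu$-regular if and only if $\alpha_{\mu-1}$ is
surjective and $H^D(\cO_X(\mu-1-D))=0$. The last condition holds whenever
$\mu \ge D+1$.
\end{Proposition}

\begin{proof}
We have $H^q(\cO_{\PP^N}(c))=0$ for $q \ge 1$ and $c \ge -q$. The sequence
$0 \to \cI_X \to \cO_{\PP^N} \to \cO_X \to 0$ therefore gives
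\[ H^1(\cI_X(\mu-1))=\coker \alpha_{\mu-1}, \qquad
H^q(\cI_X(\mu-q))=H^{q-1}(\cO_X(\mu-q)) \]
for $q \ge 2$. The second group can be nonzero only for $q=D+1$, and then (\ref{top})
applies.
\end{proof}

\subsection{The regularity}
Assume $n \ge m$. If $n$ is even, the group (\ref{top}) is nonzero exactly when
$ce \ge n+1$. If $n$ is odd, it is nonzero exactly when $\dim A_c \ge m$, that is, when
$ce \ge n+2$. In both cases the condition reads $ce>n'$. So the cohomological condition
in Proposition~\ref{criterion} is equivalent to
\[ \mu \ge \mu_0 = D+1-\lfloor n'/e \rfloor . \]
It remains to see that $\alpha_{\mu_0-1}$ is surjective. We have
\[ \mu_0-1 \ge mn-\frac{n+1}{e} \ge m^2-\frac{m+1}{e} . \]
This is at least $m(m-1)$ if $e \ge 2$, and at least $(m-1)^2$ if $e=1$. Hence
Theorem~\ref{surj}(a) applies, and (ii) is proved.

Now let $n$ be arbitrary and $e>(m^2n)!$. Then $\dim A_1 \ge e-1 \ge m$, so $I_X$ is
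not $D$-regular. It is $(2m(n+2)+1)$-regular by Theorem~\ref{surj}(b) and
Proposition~\ref{criterion}. This proves (iii).

\subsection{The generators}
If $n \le m-1$, then $D \le m(m-1)$. So $I_X$ is $(m^2-m+1)$-regular by
Theorem~\ref{surj}(a) and Proposition~\ref{criterion}, which gives the degree bound.

Let $n \ge m$ and $r>m^2-m+1$; in particular $r>m+1$. The space
\[ (I_X)_r \, / \, R_1 (I_X)_{r-1} \]
of minimal generators of degree $r$ is a polynomial functor of $V$, and thus a direct
sum of Schur functors $S_\lambda$. We have just seen that it vanishes on $\C^m$. Hence
each $\lambda$ which occurs has more than $m$ parts. For such a $\lambda$, the
$\lambda$-isotypic component of $R_r$ restricts to zero on $S_dW'$ whenever
$\dim W'=m$. By Theorem~\ref{subspace} and the inclusion $X \subseteq Y$, this
component lies in
\[ (I_Y)_r=R_1(I_Y)_{r-1} \subseteq R_1(I_X)_{r-1} . \]
So there are no minimal generators of degree $r$.

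Finally, if $m=2$, then $\alpha_2$ is a surjection between spaces of equal dimension.
Hence $I_X$ has no nonzero elements of degree at most $2$, and all its minimal
generators are cubics. This proves (i). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{surj}(a)} \label{quadratic}

\subsection{Cancellation}
The next lemma is a form of the weight-shifting argument of \cite[\S 5]{Ikenmeyer} and
\cite{OAI}. It is important for us that $\tau_v$ may depend on $v$.

\begin{Lemma} \label{cancel}
Let $p \ge 1$, $c,q \ge 0$ and $a \ge q+(p-1)c$. Let $\tau_v$ be a $p$-linear form on
$S_{a+c}V$, whose coefficients are homogeneous polynomials of degree $q$ in $v \in V$.
If
\[ \tau_v(v^cH_1,\dots,v^cH_p)=0 \quad \text{for all $v \in V$ and $H_i \in S_aV$,} \]
then $\tau_v=0$ for all $v$.
\end{Lemma}

\begin{proof}
The polarization operators $\Delta=v \cdot \partial_w$ and $w \cdot \partial_v$ define
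a locally finite action of $\mathfrak{sl}_2$ on polynomials in $(v,w) \in V^2$. The
weight is $\deg_v-\deg_w$, and $\Delta$ is the raising operator. Thus $\Delta^c$ is
injective in every weight $\le -c$. Fix $H_2,\dots,H_p$, and put
\[ \Phi(v,w)=\tau_v(w^{a+c},v^cH_2,\dots,v^cH_p). \]
Its weight is $q+(p-1)c-(a+c) \le -c$. Moreover $\Delta^c\Phi$ is a multiple of
$\tau_v(v^cw^a,v^cH_2,\dots,v^cH_p)=0$. Hence $\Phi=0$. Since the powers $w^{a+c}$ span
$S_{a+c}V$, we are done if $p=1$. If $p>1$, we apply induction to the $(p-1)$-linear
forms $\tau_v(w^{a+c},-,\dots,-)$.
\end{proof}

\begin{Corollary} \label{propagate}
We have $UB_a=B_{a+e}$ for $a \ge (m-1)e$, and $B_1B_a=B_{a+1}$ for $a \ge m-1$. If
$r \ge m-1$ and $\alpha_r$ is surjective, then so is $\alpha_{r+1}$.
\end{Corollary}

\begin{proof}
Apply the lemma to a linear form which vanishes on the product, with $p=m$, $q=0$, and
$c=e$ or $c=1$. The last claim is the case $a=re$ of the first.
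\end{proof}

\subsection{The induction on $m$}
Let $\kappa=m$ if $e \ge 2$, and $\kappa=m-1$ if $e=1$. In either case $\alpha_\kappa$
is surjective for a two-dimensional space, by Theorem~\ref{binary} and the comment
after it. We show that $\alpha_r$ is surjective for $r \ge (m-1)\kappa$, following the
scheme of \cite{OAI}. The induction starts at $m=1$, where $\alpha_r$ is the
multiplication map and is surjective for all $r \ge 0$.

Let $m \ge 2$, and let $T$ be a linear form on $B_{re}$ which vanishes on $U^r$. Put
$Q=(v_1\cdots v_{r-\kappa})^e$, and let $V' \subseteq V$ be a two-dimensional subspace.
The symmetric form $T(H_1Q,\dots,H_mQ)$ on $S_{\kappa e}V'$ vanishes on the image of
$\alpha_\kappa$, so it is zero. In particular,
\[ T(w^{\kappa e}Q,v^{\kappa e}Q,\dots,v^{\kappa e}Q)=0
\quad \text{for all $v,w \in V$.} \]
This gives the case $i=0$ of the identity
\[ T\bigl(H \, (v_{i+1}\cdots v_{r-\kappa})^e,v^{\kappa e}Q,\dots,v^{\kappa e}Q\bigr)=0
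\quad \text{for all $H \in S_{(\kappa+i)e}V$.} \]
For $i \ge 1$, the left side has degree $(m-1)e \le \kappa e$ in $v_i$. Hence
Lemma~\ref{cancel}, applied to the vector $v_i$ with $p=1$ and $c=e$, takes us from
$i-1$ to $i$. We arrive at
\[ T(H,v^{\kappa e}Q,\dots,v^{\kappa e}Q)=0 \quad \text{for all $H \in S_{re}V$.} \]
Since $r-\kappa \ge (m-2)\kappa$, the induction hypothesis now gives
\[ T(H,v^{\kappa e}H_2,\dots,v^{\kappa e}H_m)=0
\quad \text{for all $H_i \in S_{(r-\kappa)e}V$.} \]
The same inequality allows us to apply Lemma~\ref{cancel} with $p=m-1$, $c=\kappa e$
and $q=0$. Hence $T=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{surj}(b)} \label{linear}

From now on we put
\[ t=D+m, \qquad k=mD=m^2n, \]
and assume $e>k!$.

\subsection{Three lemmata}
We first state the ingredients; they are proved in Section~\ref{lemmata}. The first one
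says that $U^t$ generates everything after multiplication by forms whose degree does
not depend on $e$.

\begin{Lemma} \label{lemma.A}
We have $U^tB_D=B_{te+D}$.
\end{Lemma}

The missing factor $B_D$ will come from derivatives of the map $v \mapsto \hat v^e$.
For a multi-index $\gamma$ with $|\gamma| \le k$, the Leibniz rule gives
\[ \partial_v^\gamma(\hat v^e)=\hat v^{e-k} \, \eta_\gamma(v), \]
where $\eta_\gamma:V \to B_k$ is a polynomial map. Let $J(v) \subseteq B_k$ be the span
of all the $\eta_\gamma(v)$. It does not depend on the choice of coordinates in $V$.
The derivatives of a $U$-valued map take values in $U$, so
\begin{equation} \label{jets}
\hat v^{e-k} J(v) \subseteq U .
\end{equation}

\begin{Lemma} \label{lemma.B}
If $v \ne 0$, then $J(v)^m \supseteq \hat v^{mk-D}B_D$.
\end{Lemma}

The third lemma says that for $c$ small compared to $j$, the multiples of a suitable
$\hat v^c$ nearly fill any given quotient of $B_j$.

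\begin{Lemma} \label{lemma.C}
Let $1 \le c \le j$, and let $\oB$ be any quotient of the vector space $B_j$. There is
a nonzero $v \in V$ such that the image of $\hat v^cB_{j-c}$ in $\oB$ has codimension
at most $(Dc/j) \dim \oB$.
\end{Lemma}

\subsection{A catalecticant}
If $m \le 3$, then part (b) is contained in part (a), so let $m \ge 4$. By
Corollary~\ref{propagate} it is enough to treat $r=2m(n+2)=2t+2m$. Put $j=te+mk$, so
that
\[ re=2j+2m(e-k) . \]
Suppose that $T$ is a nonzero linear form on $B_{re}$ which vanishes on $U^r$. Define
\[ \oB=B_j \, / \, \{ g \in B_j: T(g \, B_{re-j})=0 \}, \qquad h=\dim \oB . \]
By Corollary~\ref{propagate} we have $B_jB_{re-j}=B_{re}$, hence $h>0$. For
$\uv=(v_1,\dots,v_{2m}) \in V^{2m}$, the formula
\[ \beta_\uv(g,g')=T(\hat v_1^{e-k}\cdots \hat v_{2m}^{e-k} \, g \, g') \]
defines a bilinear form on $\oB$. After choosing a basis, it becomes an $h \times h$
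matrix $\beta$ of polynomials in $\uv$. Let $\rho$ be its rank for general $\uv$.

\begin{Proposition} \label{upper}
We have $\rho \le (2mk/e) \, h$.
\end{Proposition}

\begin{proof}
Let $A(v_1,\dots,v_m)$ be the image in $\oB$ of the subspace
\[ J(v_1)\cdots J(v_m) \, U^t \subseteq B_j . \]
Put $c=mk-D$. By Lemmata~\ref{lemma.B} and~\ref{lemma.A}, for $v \neq 0$ we have
\[ J(v)^m \, U^t \supseteq \hat v^c B_D \, U^t=\hat v^c B_{j-c} . \]
Since $Dc/j \le Dmk/(te) \le mk/e$, Lemma~\ref{lemma.C} gives a $v$ such that
$A(v,\dots,v)$ has codimension at most $mkh/e$ in $\oB$. Now $A(v_1,\dots,v_m)$ is
spanned by vectors which depend polynomially on the $v_i$, and $\oB$ does not depend on
them. By semicontinuity, the same bound on the codimension holds for general
$v_1,\dots,v_m$.

By (\ref{jets}) and the equality $T(U^{2t+2m})=0$, the subspaces $A(v_1,\dots,v_m)$ and
$A(v_{m+1},\dots,v_{2m})$ are orthogonal with respect to $\beta_\uv$. Hence the rank of
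$\beta_\uv$ is at most the sum of their codimensions.
\end{proof}

\begin{Proposition} \label{lower}
We have $\rho \ge 4^{-D} h$.
\end{Proposition}

\begin{proof}
Let $\cR_q$ be the space of polynomials in $\uv$ which are homogeneous of degree $q$ in
each $v_i$. Take $q=m(e-k)$, so that the entries of $\beta$ lie in $\cR_q$. We claim
that the linear map
\[ \beta: \cR_q^{\oplus h} \lra \cR_{2q}^{\oplus h} \]
is injective. An element of the kernel lifts to some $g(\uv) \in B_j \otimes \cR_q$,
which satisfies the case $i=0$ of the identity
\[ T\bigl(g(\uv) \, \hat v_{i+1}^{e-k}\cdots \hat v_{2m}^{e-k} \, H\bigr)=0
\quad \text{for all $H \in B_{j+i(e-k)}$.} \]
For $i \ge 1$, the left side has degree $q$ in $v_i$. Moreover
\[ j \ge te \ge 2me \ge q+(m-1)(e-k) . \]
Hence Lemma~\ref{cancel}, applied to the vector $v_i$ with $p=m$ and $c=e-k$, takes us
from $i-1$ to $i$. For $i=2m$ we get $T(g(\uv)B_{re-j})=0$. That is, $g(\uv)$ is zero
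in $\oB$, which proves the claim.

Choose $\rho$ rows of $\beta$ which span its row space over the field $\C(\uv)$. A
polynomial vector killed by these rows is killed by $\beta$. So they define an
injection $\cR_q^{\oplus h} \to \cR_{2q}^{\oplus \rho}$, and
\[ \frac{\rho}{h} \ge \frac{\dim \cR_q}{\dim \cR_{2q}}
=\prod_{i=1}^n \Bigl(\frac{q+i}{2q+i}\Bigr)^{2m} \ge 4^{-D} . \qedhere \]
\end{proof}

Together, the two propositions give $e \le 2mk \cdot 4^D$. Since $m \ge 4$, we have
$k \ge 16$, $2m \le k$ and $D \le k/4$. Therefore
\[ e \le k^2 \, 2^{k/2} \le 2^k < k!, \]
contrary to our assumption. Hence no such $T$ exists, and Theorem~\ref{surj}(b) is
reduced to the three lemmata.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syzygies, power sums and averaging} \label{lemmata}

\subsection{Proof of Lemma \ref{lemma.A}}
We carry over to $P$ an argument which is given for projective space in
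\cite[\S 3.2]{RSWY} and \cite[\S 4]{Yang}. Define the vector bundle $\cM$ by
\[ 0 \lra \cM \lra U \otimes \cO_P \lra \cL^e \lra 0 . \]
Its fibre at $(L_1,\dots,L_m)$ is the annihilator of $G^e \in S_dW=U^*$, where
$G=L_1\cdots L_m$. The formula $F \mapsto G \, \nabla F-eF \, \nabla G$ defines a
bundle map
\[ S_dW \otimes \cO_P \lra (S_{d+m-1}W \otimes W) \otimes \cL . \]
At any point, $F$ lies in its kernel if and only if the rational function $F/G^e$ is
constant. So the transposed map has image $\cM$. We have thus found a vector space
$\Sigma$ and a surjection
\[ \cF=\Sigma \otimes \cL^{-1} \lra \cM . \]
Each element of $\Sigma$ gives a linear syzygy, that is, an element of $U \otimes C_1$
whose image in $C_{e+1}$ is zero.

Let $\partial$ be the $C$-linear derivation of $\Sym(U) \otimes C$ which sends
$u \otimes 1$ to $1 \otimes u$. For $c \ge 1$ it gives an exact sequence
\[ 0 \lra S_c\cM \lra S_cU \otimes \cO_P \stackrel{\partial}{\lra}
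S_{c-1}U \otimes \cL^e \lra 0 . \]
Hence, for $b \ge 0$, we have $H^q(S_c\cM \otimes \cL^b)=0$ if $q \ge 2$ (this is also
true for $c=0$), and
\begin{equation} \label{H1}
H^1(S_c\cM \otimes \cL^b)=
\coker\bigl(\partial: S_cU \otimes C_b \lra S_{c-1}U \otimes C_{b+e}\bigr).
\end{equation}

Fix $a \ge D$, and consider the Koszul complex
\[ \cK_D \lra \cdots \lra \cK_1 \lra \cK_0 \lra 0, \qquad
\cK_i=\textstyle\bigwedge^i\cF \otimes S_{D-i}\cM \otimes \cL^a . \]
Since $\cF \to \cM$ is a locally split surjection, the complex is exact at $\cK_i$ for
$i<D$. Break it into short exact sequences
\[ 0 \lra \cZ_i \lra \cK_i \lra \cZ_{i-1} \lra 0 \qquad (1 \le i \le D), \]
with $\cZ_0=\cK_0$. Each $\cK_i$ is a sum of copies of $S_{D-i}\cM \otimes \cL^{a-i}$,
so it has no cohomology in degrees $\ge 2$. We get injections
\[ H^2(\cZ_1) \hookrightarrow H^3(\cZ_2) \hookrightarrow \cdots
\hookrightarrow H^{D+1}(\cZ_D), \]
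and the last group is zero because $\dim P=D$. Thus $H^1(\cK_1) \to H^1(\cK_0)$ is
surjective.

Multiplication by a linear syzygy commutes with $\partial$. In terms of (\ref{H1}), the
map $H^1(\cK_1) \to H^1(\cK_0)$ is induced by these multiplications. Its surjectivity
means that
\[ S_{D-1}U \otimes C_{a+e}=\partial(S_DU \otimes C_a)+
\Sigma \cdot (S_{D-2}U \otimes C_{a+e-1}) . \]
Apply the ring homomorphism $\Sym(U) \otimes C \to C$, which kills the syzygies. This
gives $U^{D-1}C_{a+e}=U^DC_a$. Since $U$ consists of invariants, averaging over $\Sg_m$
yields
\[ U^DB_a=U^{D-1}B_{a+e} \qquad \text{for all $a \ge D$.} \]
Using this $m+1$ times, and then Corollary~\ref{propagate}, we find
\[ U^{D+m}B_D=U^{D-1}B_{D+(m+1)e}=B_{D+te} . \]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lemma.B}}
Complete $v$ to a basis $v,w_1,\dots,w_n$ of $V$. On the $i$-th factor of $P$ we use
the affine coordinates
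\[ x_i=\bigl(L_i(w_1)/L_i(v),\dots,L_i(w_n)/L_i(v)\bigr). \]
The elements of $\hat v^{-D}B_D$ are symmetric polynomials in the vectors
$x_1,\dots,x_m$, of total degree at most $mD=k$. The space $\hat v^{-k}J(v)$ contains
the polynomials
\[ g_\gamma=\partial_z^\gamma \prod_{i=1}^m (1+z \cdot x_i)^e \, \Big|_{z=0}
\qquad (\gamma \in \Z_{\ge 0}^n, \ |\gamma| \le k). \]
Here $g_\gamma$ is homogeneous of degree $|\gamma|$, and $g_0=1$. So it is enough to
show that the products of at most $m$ of the $g_\gamma$ span the symmetric polynomials
of each degree $s \le k$.

We compare them with the power sums $p_\gamma=\sum_i x_i^\gamma$, where $\gamma \ne 0$.
For nonzero $\gamma_1,\dots,\gamma_l$, put
\[ M(\gamma_1,\dots,\gamma_l)=\sum_{i_1,\dots,i_l \text{ distinct}}
x_{i_1}^{\gamma_1}\cdots x_{i_l}^{\gamma_l} . \]
These sums span all symmetric polynomials over $\C$, and they vanish for $l>m$. The
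product $p_{\gamma_1}\cdots p_{\gamma_l}$ equals $M(\gamma_1,\dots,\gamma_l)$ plus an
integer combination of such sums with fewer arguments. Let $\Lambda$ be the graded ring
generated over $\Z$ by the power sums. It follows that $\Lambda_s$ spans the symmetric
polynomials of degree $s$ over $\C$, and that it is generated as an abelian group by
products of at most $m$ power sums.

Write $\prod_i (1+z \cdot x_i)^e=\exp\bigl(e\sum_i \log(1+z \cdot x_i)\bigr)$. For
$\gamma \ne 0$, the chain rule gives
\[ g_\gamma \in (-1)^{|\gamma|-1} \, e \, (|\gamma|-1)! \; p_\gamma+e^2\Lambda . \]
Since $e>k!$, some prime $\ell$ divides $e$ to a higher power than it divides $k!$. Let
$\Z_{(\ell)}$ be the localization of $\Z$ at $\ell$. For $0<|\gamma| \le k$, the element
\[ \frac{(-1)^{|\gamma|-1}}{e \, (|\gamma|-1)!} \; g_\gamma \]
then lies in $\Lambda \otimes \Z_{(\ell)}$, and is congruent to $p_\gamma$ modulo
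$\ell$. By Nakayama's lemma, for $s \le k$ the module $\Lambda_s \otimes \Z_{(\ell)}$
is generated by products of at most $m$ of these elements. This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lemma.C}}
Choose a Hermitian inner product on $V$. It induces inner products on $S_jV$ and
$C_j=(S_jV)^{\otimes m}$ which are invariant under the unitary group. Let
$E \subseteq B_j$ be the orthogonal complement of the kernel of $B_j \to \oB$, and let
$\Pi$ be the orthogonal projection of $C_j$ onto $E$. For a unit vector $v$, let
$\pi_v$ be the orthogonal projection of $S_jV$ onto $v^cS_{j-c}V$.

The codimension in the lemma is the dimension of the space $E_v$ of those elements of
$E$ which are orthogonal to $\hat v^cB_{j-c}$. Being symmetric, such elements are
orthogonal to all of $\hat v^cC_{j-c}$, so they are killed by $\pi_v^{\otimes m}$. Let
$\pi_v^{(i)}$ denote $\pi_v$ acting on the $i$-th tensor factor. These are commuting
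orthogonal projections, hence
\[ 0 \le 1-\pi_v^{\otimes m} \le \sum_{i=1}^m (1-\pi_v^{(i)}) \]
as Hermitian operators. Consequently,
\begin{equation} \label{trace}
\dim E_v \le \tr\bigl(\Pi \, (1-\pi_v^{\otimes m})\bigr)
\le \sum_{i=1}^m \tr\bigl(\Pi \, (1-\pi_v^{(i)})\bigr).
\end{equation}
Now average over the unit sphere in $V$. The unitary group acts irreducibly on $S_jV$,
so by Schur's lemma the average of $1-\pi_v$ is the scalar
\[ 1-\frac{\dim S_{j-c}V}{\dim S_jV}
=1-\prod_{i=1}^n\Bigl(1-\frac{c}{j+i}\Bigr) \le \frac{nc}{j} . \]
Thus the right side of (\ref{trace}) has average at most $(mnc/j)\dim E$, and some $v$
satisfies the required bound. \qed

\medskip

This finishes the proof of Theorem~\ref{surj}, and with it that of the Main Theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A note on sources and open cases}

For $e=1$, the passage from $r$ to $r+1$ in Corollary~\ref{propagate} is dual to
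McKay's propagation theorem~\cite{McKay}, and the proof by shifting weights is
Ikenmeyer's~\cite{Ikenmeyer}. The use of symmetric powers of a linear presentation, as
in Lemma~\ref{lemma.A}, is due to Raicu, Sam, Weyman and Yang. Yang developed it into a
proof of the Eisenbud--Huneke--Ulrich conjecture in characteristic
zero~\cite{Yang,Yang2}. Those results concern linear systems on a projective space.
Applied to $\PP S_mW$, they lead to bounds of the order of $\binom{m+n}{n}$. On the much
smaller variety $P$, the method leaves behind the factor $B_D$, and the purpose of
Section~\ref{linear} is to remove it. The facts about power sums used in
Lemma~\ref{lemma.B} are classical, and the count in Proposition~\ref{lower} is the one
familiar from Siegel's lemma.

Two questions are left open. The first is whether $\alpha_m$ is surjective for all
$e \ge 2$. The second is the exact regularity of $I_X$ for $2 \le n<m$, which
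Theorem~\ref{main}(iii) determines only up to a factor of four, and only for large $e$.
By Proposition~\ref{criterion}, the lower bound $mn+1$ given there is attained if and
only if $\alpha_{mn}$ is surjective.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
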